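# Free subgroups and acylindrical hyperbolicity of relative presentations over arbitrary groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klyachko proved that adding at least two generators and one relator to a nontrivial torsion-free group gives a group with a nonabelian free subgroup, and later that this group is SQ-universal. We prove that adding more generators than relators to *any* nontrivial group gives an acylindrically hyperbolic group with no nontrivial finite normal subgroup. We also prove free subgroup theorems for non-unimodular presentations with equally many generators and relators. In particular, for one generator and one relator of exponent sum zero, there is a nonabelian free subgroup unless the image of the coefficient group is finite or cyclic.

## 1. Introduction

Let $G$ be a group, let $F_n$ be the free group on $x_1,\dots,x_n$, and let $w_1,\dots,w_m\in G*F_n$. Put
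$$\Gamma=\langle G,x_1,\dots,x_n\mid w_1,\dots,w_m\rangle=(G*F_n)/\langle\!\langle w_1,\dots,w_m\rangle\!\rangle .$$
Throughout, $H$ is the image of $G$ in $\Gamma$, and $E$ is the $m\times n$ matrix of exponent sums of the $x_j$ in the $w_i$. The map $G\to H$ need not be injective. We write $BS(1,k)=\langle a,b\mid b^{-1}ab=a^k\rangle$ for $k\ne0$.

### Previous results

For $G$ nontrivial and torsion-free, and $m=1$, Klyachko proved the following.

* If $n\ge2$, then $\Gamma$ contains $F_2$ [K1, Theorem 1]. Moreover, $\Gamma$ is SQ-universal [K2], meaning that every countable group embeds in a quotient of $\Gamma$. Its centre is trivial if the image of the relator in $F_n$ is not a proper power [K3].
* If $n=1$ and the exponent sum is $\pm1$, then $\Gamma$ contains $F_2$, with two explicit exceptions [K1, Theorem 2]. All other exponent sums are left open in [K1].

Klyachko and Lurye [KL] allowed torsion when the relator is a proper power of a word of exponent sum one.

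For ordinary presentations, groups of deficiency at least two are large [BP] and acylindrically hyperbolic [Os]. More generally, Osin [Os] proved that a finitely presented group is acylindrically hyperbolic if it maps onto $\mathbb Z$ and has positive first $\ell^2$-Betti number.

Finally, a recent preprint [OAI] proves Howie's conjecture: $G$ embeds in $\Gamma$ whenever $E$ has rank $m$.

### New results

**Theorem A.** *Let $G$ be any nontrivial group and let $m<n$. Then, for arbitrary relators, $\Gamma$ is acylindrically hyperbolic and has no nontrivial finite normal subgroup.*

It follows that $\Gamma$ is SQ-universal, contains $F_2$ and has trivial centre. If $G$ is countable, the reduced $C^*$-algebra of $\Gamma$ is simple and has a unique trace (see [DGO, Theorems 2.33 and 2.35]).

Theorem A improves Theorem 1 of [K1] and the main theorem of [K2] in three ways: it allows torsion, it allows up to $n-1$ relators, and its conclusion is stronger. Neither hypothesis can be dropped. For $G=1$ one can obtain $BS(1,2)$, and for $m=n$ one can obtain $G$ itself.

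The next two theorems concern non-unimodular presentations with $m=n$. They also allow torsion.

**Theorem B.** *Let $m=n$ and $\det E=0$, and suppose that $H$ is infinite. If $\Gamma$ does not contain $F_2$, then $H\cong\mathbb Z$. If moreover $n=1$, then $\Gamma\cong BS(1,k)$ for some $k$.*

A group is *virtually indicable* if a subgroup of finite index maps onto $\mathbb Z$. Finite groups count as virtually cyclic.

**Theorem C.** *Let $m=n$ and $|\det E|\ge2$, and suppose that $G$ is not virtually cyclic. Then $\Gamma$ contains $F_2$ if $G$ is virtually indicable, or is not finitely generated, or contains $F_2$. In particular, this holds if $G$ is linear, elementary amenable or locally indicable.*

These theorems do not settle the case $m=n=1$ completely. Section 7 says what remains. It also shows that, for torsion-free $G$ and exponent sum zero, the remaining question is equivalent to Levin's conjecture.

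The preprint [OAI] is used in Theorem A only when $n-m=1$ and $H=1$. It is not used in Theorem B. It is used in Theorem C and in Section 7.

## 2. Preliminaries

### 2.1. Quoted results

**(H)** [OAI, Theorem 1.1] If $E$ has rank $m$ over $\mathbb Q$, then $G\to\Gamma$ is injective.

**(GR)** [GR] If $m=n$ and $\det E\neq0$, every homomorphism $G\to U(N)$ extends to $\Gamma$.

**(MO)** ([MO]; see [Os, Theorem 2.3].) Let $\Gamma$ be an HNN extension of $B$ with associated subgroups $C,D$. If $C\ne B\ne D$ and $C\cap gCg^{-1}$ is finite for some $g\in\Gamma$, then $\Gamma$ is acylindrically hyperbolic.

**(MM)** (Magnus and Moldavanskii; see [K1, Introduction].) A one-relator group without $F_2$ is cyclic or isomorphic to some $BS(1,k)$.

**(St)** [St] A finitely generated torsion-free group $Q$ with $H^1(Q;\mathbb ZQ)\ne0$ is infinite cyclic or a nontrivial free product.

**(Ti)** [Ti] A finitely generated linear group without $F_2$ is virtually solvable.

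We also use two standard facts about splittings. An HNN extension contains $F_2$ if both associated subgroups are proper. An amalgam contains $F_2$ if the amalgamated subgroup is proper in both factors and has index greater than two in one of them.

We write $\dim$ for the von Neumann dimension of Hilbert modules [Lü, Chapter 1]. It is monotone, vanishes only on the zero module, and satisfies rank–nullity for bounded equivariant operators. Restriction to a subgroup of index $N$ multiplies it by $N$. The space $(\ell^2\Gamma)^H$ of vectors fixed by left translation by $H$ has dimension $1/|H|$, where $1/\infty=0$.

### 2.2. Cocycles

The group $\Gamma$ also has the presentation $\langle H,x_1,\dots,x_n\mid w_1,\dots,w_m\rangle$, with the coefficients read in $H$. Put $R=\mathbb Z\Gamma$. Let
$$A=(\partial w_i/\partial x_j)\in M_{m\times n}(R)$$
be the matrix of Fox derivatives, where elements of $H$ have derivative zero.

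A *cocycle* with values in a left $\Gamma$-module $V$ is a map $c:\Gamma\to V$ with $c(gh)=c(g)+g\,c(h)$. By Fox calculus, $c\mapsto(c(x_j))_j$ identifies the cocycles vanishing on $H$ with the columns $v\in V^n$ satisfying $Av=0$. Define
$$Z=\{v\in(\ell^2\Gamma)^n: Av=0\},\qquad W=\{u\in(\ell^2\Gamma)^m: uA=0\}.$$
Thus $Z$ is the right Hilbert $\Gamma$-module of cocycles $\Gamma\to\ell^2\Gamma$ vanishing on $H$. Its dimension does not depend on the basis of $F_n$. The involution $u\mapsto u^*$ identifies $W$ with $\ker A^*$, so
$$\dim Z=n-m+\dim W. \tag{1}$$

### 2.3. Two splittings

Suppose that $\operatorname{rank}E<n$. After a change of basis of $F_n$, the generator $t=x_1$ has exponent sum zero in every relator. Let $\chi:\Gamma\to\mathbb Z$ send $t$ to $1$ and kill $H,x_2,\dots,x_n$. Put
$$L_i=t^i\langle H,x_2,\dots,x_n\rangle t^{-i}\le\Gamma .$$
Choose $k\ge1$ such that each relator is conjugate to a word in the subgroups $t^i\bigl(H*F(x_2,\dots,x_n)\bigr)t^{-i}$ with $0\le i\le k$. Put
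$$B=\langle L_0,\dots,L_k\rangle,\qquad C=\langle L_0,\dots,L_{k-1}\rangle,\qquad D=tCt^{-1}. \tag{2}$$
Then $\Gamma$ is the HNN extension of $B$ with associated subgroups $C,D$ and stable letter $t$. Indeed, the relators hold in this HNN extension, which gives an inverse to its natural map onto $\Gamma$.

**Lemma 1.** *If $H$ is not finitely generated and $H\neq\Gamma$, then $\Gamma$ contains $F_2$.*

*Proof.* Let $H_0\le H$ be generated by the coefficients of the relators, and put $\Gamma_0=\langle H_0,x_1,\dots,x_n\mid w_1,\dots,w_m\rangle$. The group $H_0$ embeds in $\Gamma_0$, because it embeds in $\Gamma$. Hence $\Gamma=H*_{H_0}\Gamma_0$. The index $[H:H_0]$ is infinite since $H_0$ is finitely generated, and $H_0\ne\Gamma_0$ since $H\ne\Gamma$. ∎

### 2.4. A covering lemma

The idea of passing to a cover to make a system of equations nonsingular comes from Howie [Ho] and Nitsche–Thom [NT].

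Let $Y$ be a connected CW complex obtained from a subcomplex $S$ by attaching 1-cells and 2-cells. For each component $S_\alpha$ of $S$, let $f_\alpha:S_\alpha\to S'_\alpha$ be a cellular map to a connected complex. Assume that $f_\alpha$ is surjective on $\pi_1$, with kernel $P_\alpha$. Let $Y'$ be obtained from $S'=\bigsqcup S'_\alpha$ by attaching the cells of $Y\setminus S$ through the maps $f_\alpha$. Then $\pi_1Y\to\pi_1Y'$ is surjective.

**Lemma 2.** *Suppose that $\pi_2Y'=0$ and that every map $\pi_1S'_\alpha\to\pi_1Y'$ is injective. Then every map $P_\alpha\to\pi_1Y$ is injective, and $\pi_1Y$ contains a copy of the free product of the $P_\alpha$.*

*Proof.* Pull back the universal cover $\widetilde Y'$ to a connected cover $\widehat Y$ of $Y$. Let $\widetilde S'$ and $\widehat S$ be the preimages of $S'$ and $S$. By hypothesis, $H_2(\widetilde Y')=0$ and $H_1(\widetilde S')=0$. The two pairs have the same relative cells, so
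$$H_2(\widehat Y,\widehat S)\cong H_2(\widetilde Y',\widetilde S')=0 .$$
Every component of $\widehat S$ over $S_\alpha$ has fundamental group $P_\alpha$.

Consider the connected graph whose vertices are the components of $\widehat S$ and whose edges are the 1-cells outside $\widehat S$. Choose a maximal tree $T$. Then $P=\pi_1(\widehat S\cup T)$ is the free product of the fundamental groups of the components. The remaining cells give a relative presentation of $\pi_1\widehat Y$ over $P$.

The exponent rows of this presentation are linearly independent. Indeed, an integral dependence is a relative 2-chain whose boundary is supported on $T$. That boundary is a cycle in a tree, so it vanishes. The chain therefore lies in $H_2(\widehat Y,\widehat S)=0$.

Any element of the kernel of $P\to\pi_1\widehat Y$ already dies in a subpresentation with finitely many generators and relators. By (H), it is trivial. ∎

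## 3. A criterion for acylindrical hyperbolicity

The following is a relative version of Osin's theorem [Os], with no finiteness assumption on $H$. The cocycle argument in the last paragraph of the proof is that of Peterson and Thom [PT].

**Proposition 3.** *If $\operatorname{rank}E<n$ and $\dim Z>1/|H|$, then $\Gamma$ is acylindrically hyperbolic.*

*Proof.* Use the splitting (2). Choose $N$ with
$$N\dim Z-kn-1>N/|H|, \tag{3}$$
and put $\Gamma_N=\chi^{-1}(N\mathbb Z)$. The restriction map $\pi:\ell^2\Gamma\to\ell^2\Gamma_N$ commutes with the left and right actions of $\Gamma_N$. So each $c\in Z$ gives a cocycle
$$\bar c=\pi\circ c|_{\Gamma_N}:\Gamma_N\to\ell^2\Gamma_N .$$

Let $Z'\subseteq Z$ be defined by the $kn+1$ conditions
$$\pi\bigl(c(t^N)\bigr)=0,\qquad \pi\bigl(t^ic(x_j)\bigr)=0\quad(0\le i<k,\ 1\le j\le n).$$
Each condition is the vanishing of a bounded right $\Gamma_N$-equivariant operator into $\ell^2\Gamma_N$. By (3), $\dim_{\Gamma_N}Z'>N/|H|$.

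If $c\in Z'$, then $\bar c$ vanishes on $\langle C,t^N\rangle$. To see this, let $g\in H\cup\{x_2,\dots,x_n\}$ and $0\le i<k$, and put $g_i=t^igt^{-i}\in\Gamma_N$. Then
$$c(g_i)=(1-g_i)\sum_{l=0}^{i-1}t^lc(t)+t^ic(g),$$
and $\pi$ kills the right-hand side.

Next we show that $\bar c\ne0$ for some $c\in Z'$. The module $\ell^2\Gamma$ is coinduced from $\ell^2\Gamma_N$, and $c\mapsto\bar c$ induces the Shapiro isomorphism on $H^1$. So if $\bar c=0$, then $c(g)=(g-1)v$ for some $v\in\ell^2\Gamma$. This $v$ is fixed by $H$, because $c$ vanishes on $H$. The closure of the space of such coboundaries has $\Gamma_N$-dimension at most $N/|H|$, so it cannot contain $Z'$.

Fix $c\in Z'$ and $g\in\Gamma_N$ with $\bar c(g)\ne0$. If $C=B$ or $D=B$, the subgroups $t^iCt^{-i}$ form a chain with union $\ker\chi$. Then $\Gamma_N=\langle C,t^N\rangle$, contrary to $\bar c\ne0$. Hence $C\ne B\ne D$.

Finally, for $h\in C\cap gCg^{-1}$ we have
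$$h\,\bar c(g)=\bar c(hg)=\bar c\bigl(g\cdot g^{-1}hg\bigr)=\bar c(g).$$
A nonzero vector of $\ell^2\Gamma_N$ has finite stabiliser. So $C\cap gCg^{-1}$ is finite, and (MO) applies. ∎

The next statement also follows from [Os].

**Corollary 4.** *Let $Y'$ be a finite connected 2-complex of Euler characteristic at most zero. If $\pi_2Y'\ne0$, then $\pi_1Y'$ is acylindrically hyperbolic.*

*Proof.* Collapsing a maximal tree gives a presentation over the trivial group with $m<n$. Its Fox matrix is the second boundary matrix of the universal cover, so $0\ne\pi_2Y'\subseteq W$. By (1), $\dim Z>1$, and Proposition 3 applies. ∎

## 4. Proof of Theorem A

**Acylindrical hyperbolicity.** We have $\operatorname{rank}E\le m<n$, and $\dim Z\ge n-m$ by (1). Proposition 3 therefore applies unless $H=1$ and $n-m=1$.

In that case, form $Y$ from a connected complex $S$ with $\pi_1S=G$ by attaching $n$ loops and $m$ 2-cells according to the presentation. Put $Y'=Y/S$. Since $H=1$, we have $\pi_1Y'=\Gamma$. If $\pi_2Y'=0$, Lemma 2 shows that $G\to\Gamma$ is injective, which is impossible because $G\neq1$ and $H=1$. So $\pi_2Y'\ne0$, and Corollary 4 applies.

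**Finite normal subgroups.** Suppose that $Q\ne1$ is a finite normal subgroup of $\Gamma$. Then
$$q=1-\frac1{|Q|}\sum_{g\in Q}g$$
is a central projection in $\mathbb C\Gamma$. The module $V=q\,\ell^2\Gamma$ has dimension $\nu=1-1/|Q|>0$, and $V^Q=0$. Rank–nullity for $A:V^n\to V^m$ gives
$$\dim qZ=(n-m)\nu+\dim qW. \tag{4}$$

Every cocycle $\Gamma\to V$ is a coboundary. Indeed, after subtracting a coboundary it vanishes on the finite group $Q$. Since $Q$ is normal, all its values then lie in $V^Q=0$. Consequently
$$\dim qZ\le\dim V^H\le\nu .$$
Comparison with (4) gives $V^H=V$ and $qW=0$.

The first equality implies $hq=q$ for all $h\in H$. The identity is the only group element with a positive coefficient in $q$, so $H=1$. Thus $\Gamma$ has an ordinary presentation with Fox matrix $A$, and its Cayley complex gives an exact sequence
$$0\to M\to R^m\xrightarrow{\ \cdot A\ }R^n\to R\to\mathbb Z\to0 .$$
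The module $M$ is torsion-free as an abelian group. Since $M\subseteq W$ and $qW=0$, the group $Q$ acts trivially on $M$.

Take $Q_0\le Q$ of prime order. The three middle modules are free over $\mathbb ZQ_0$, so dimension shifting and periodicity give
$$0\ne H^2(Q_0;\mathbb Z)\cong H^5(Q_0;M)\cong\operatorname{Hom}(Q_0,M)=0 .$$
This contradiction completes the proof. ∎

## 5. Proof of Theorem B

Suppose that $\Gamma$ does not contain $F_2$. Since $\det E=0$, we have the epimorphism $\chi$ and the splitting (2). Put $K=\ker\chi$. As $H\le K\ne\Gamma$, Lemma 1 shows that $H$ is finitely generated. Hence so is $B$.

One of the associated subgroups equals $B$. Replacing $t$ by $t^{-1}$ and $\chi$ by $-\chi$ if necessary, we have
$$B\le tBt^{-1},\qquad B\le K,\qquad\Gamma=\langle B,t\rangle .$$
We compute $A$ in this basis, with $x_1=t$. Since $H$ is infinite and $\Gamma$ is not acylindrically hyperbolic, Proposition 3 gives $\dim Z=0$. By (1),
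$$W=0. \tag{5}$$

Grade $R$ by $\chi$. Let $\widehat R$ be the Novikov ring of formal series $\sum_{i\ge i_0}r_i$, where $r_i\in R$ is homogeneous of degree $i$. Its use for ascending HNN extensions goes back to Sikorav [Si], and Step 1 below is related to Kochloukova's work [Ko].

### Step 1. Right multiplication by $A$ is injective on $\widehat R^n$

Suppose that $\xi A=0$ and $\xi\ne0$. Multiplying on the left by a power of $t$, we may assume that $\xi=\sum_{i\ge0}\xi_i$ with $\xi_0\ne0$. Choose $a$ such that all entries of $A$ are supported in degrees between $-a$ and $a$.

The space $V_i=\ell^2(Kt^i)$ is a left Hilbert $K$-module of dimension one. Consider the operator
$$V_i\to V_i^n,\qquad u\mapsto u\xi_0 .$$
Under the identification $V_i\cong\ell^2K$, it is right multiplication by $t^i\xi_0t^{-i}$. Automorphisms of $K$ preserve dimension. Hence the closure of its image has a dimension $r>0$ that does not depend on $i$.

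Fix $N\ge1$. For $u\in\bigoplus_{0\le i<N}V_i$, let $Tu$ be the part of the formal series $u\xi$ in degrees less than $N$. The operator $T$ is bounded, $K$-equivariant and block triangular, and its diagonal blocks are the operators just considered. Filtering its kernel by lowest degree gives $\dim_K\ker T\le N(1-r)$. So the closure $U$ of its image has dimension at least $Nr$.

Since $(u\xi)A=0$, we have
$$(Tu)A=-(u\xi-Tu)A .$$
The left side is supported in degrees less than $N+a$, and the right side in degrees at least $N-a$. Therefore right multiplication by $A$ maps $U$ into $\bigoplus_{N-a\le i<N+a}V_i^n$, which has dimension $2an$. If $Nr>2an$, it kills a nonzero vector of $U\subseteq(\ell^2\Gamma)^n$. This contradicts (5).

### Step 2. A cocycle on $H$

Let $e_1,\dots,e_n$ be the standard basis of $\widehat R^n$, and put
$$\rho=(1-t)^{-1}e_1=(1+t+t^2+\cdots)e_1 .$$
By §2.2 there is a cocycle $d:\Gamma\to\widehat R^n/\widehat R^nA$ with $d(H)=0$ and $d(x_j)=e_j$. The cocycle
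$$d'(g)=d(g)+(g-1)\rho$$
vanishes at $t$. We claim that $d'=0$.

Let $b_1,\dots,b_s$ generate $B$. Write $b_i=tb_i't^{-1}$ with $b_i'\in B$. Expanding $b'_i$ in the generators gives
$$d'(b_i)=t\,d'(b_i')=\sum_j tJ_{ij}\,d'(b_j),\qquad J_{ij}\in\mathbb ZB .$$
The matrix $tJ$ is homogeneous of degree one, so $I-tJ$ is invertible over $\widehat R$. Hence $d'(b_i)=0$ for all $i$, which proves the claim.

In particular, $(h-1)\rho\in\widehat R^nA$ for every $h\in H$. By Step 1 there is a unique $c(h)\in\widehat R^n$ with
$$c(h)A=(h-1)\rho. \tag{6}$$
Uniqueness implies that $c:H\to\widehat R^n$ is a cocycle.

### Step 3. Every finitely generated $Q\le H$ with $H^1(Q;\mathbb ZQ)=0$ is trivial

The group $Q$ preserves degrees, and each homogeneous component of $R^n$ is a free $\mathbb ZQ$-module. Since $Q$ is finitely generated, $H^1(Q;-)$ commutes with direct sums, so it vanishes on these components. Finite generation also gives a common lower bound for the degrees occurring in $c(Q)$.

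Solving degree by degree, we obtain $\sigma\in\widehat R^n$ with $c(h)=(h-1)\sigma$ for all $h\in Q$. By (6), the vector
$$\rho'=\rho-\sigma A$$
is fixed by $Q$.

Let $\varepsilon:\widehat R\to\mathbb Z((z))$ be the ring homomorphism induced by $g\mapsto z^{\chi(g)}$. The cocycle $g\mapsto z^{\chi(g)}-1$ vanishes on $H,x_2,\dots,x_n$. By §2.2, $\varepsilon(A_{i1})(z-1)=0$ for every $i$. Thus $\varepsilon$ kills the first column of $A$, and the first coordinate of $\rho'$ satisfies
$$\varepsilon(\rho'_1)=1+z+z^2+\cdots .$$

The degree-zero part of $\rho'_1$ is therefore an element of $\mathbb ZK$ of augmentation $1$ that is invariant under left multiplication by $Q$. Its support is finite and nonempty, so $Q$ is finite. Its augmentation is divisible by $|Q|$, so $Q=1$.

### Conclusion

Every finite group $Q$ satisfies $H^1(Q;\mathbb ZQ)=0$. So Step 3 shows that $H$ is torsion-free. Applied to $Q=H$, it shows that $H^1(H;\mathbb ZH)\ne0$. A free product of two nontrivial torsion-free groups contains $F_2$, so (St) gives $H\cong\mathbb Z$.

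If $n=1$, then $\Gamma=\langle H,t\mid w_1\rangle$ is a one-relator group. It is not cyclic, since the epimorphism $\chi$ has infinite kernel. By (MM), $\Gamma\cong BS(1,k)$. ∎

The hypothesis that $H$ is infinite is needed: for $G=\langle a\rangle$ finite, the relator $[a,t]$ gives $G\times\mathbb Z$.

## 6. Proof of Theorem C

By (H), we identify $G$ with $H$. There is an epimorphism
$$\psi:\Gamma\to\mathbb Z^n/\mathbb Z^nE$$
that kills $G$, and its target has order $|\det E|\ge2$. In particular, $G\ne\Gamma$. If $G$ contains $F_2$, there is nothing more to prove. If $G$ is not finitely generated, Lemma 1 applies.

So let $G$ be finitely generated and virtually indicable. Suppose for a contradiction that $\Gamma$ does not contain $F_2$.

**A finite cover.** Some finite-index subgroup of $G$ has a homomorphism to $U(1)$ with infinite image. Inducing it gives $\varphi:G\to U(N)$ with infinite image. By (GR), $\varphi$ extends to $\Gamma$.

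By (Ti), $\varphi(\Gamma)$ is virtually solvable. The identity component of its closure is a compact connected solvable Lie group, hence a torus. Thus $\varphi(\Gamma)$ is finitely generated and virtually abelian. We can therefore choose a finite-index normal subgroup $\Lambda\le\ker\psi$ of $\Gamma$ such that $\varphi(\Lambda)$ is free abelian of finite rank.

Take a connected complex with fundamental group $G$, and attach $n$ loops and $n$ 2-cells according to the presentation. Let $Y$ be the cover corresponding to $\Lambda$, and let $S\subseteq Y$ be the preimage of the initial complex. Its components are $S_1,\dots,S_v$, where
$$v=[\Gamma:\Lambda G]\ge[\Gamma:\ker\psi]\ge2 .$$

Each subgroup $\pi_1S_\alpha\le\Lambda$ is conjugate in $\Gamma$ to $\Lambda\cap G$, so it has infinite image in $\varphi(\Lambda)$. A lattice is not a finite union of subgroups of smaller rank. Applying this to $\operatorname{Hom}(\varphi(\Lambda),\mathbb Z)$, we find a homomorphism $\theta:\Lambda\to\mathbb Z$ that is nonzero on every $\pi_1S_\alpha$. The groups
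$$P_\alpha=\pi_1S_\alpha\cap\ker\theta$$
are infinite, because $G$ is not virtually cyclic.

**Replacing the components by circles.** Map each $S_\alpha$ to a circle $S'_\alpha$ so as to induce the epimorphism $\pi_1S_\alpha\to\theta(\pi_1S_\alpha)\cong\mathbb Z$. Form $Y'$ as in §2.4.

The complex $Y'$ is obtained from $v$ circles by attaching $n[\Gamma:\Lambda]$ edges and equally many 2-cells. So it is a finite connected 2-complex of Euler characteristic zero. Its fundamental group is a quotient of $\Lambda$, and hence does not contain $F_2$. By Corollary 4, $\pi_2Y'=0$.

The homomorphism $\theta$ factors through $\pi_1Y'$ and is nonzero on each circle. Hence the circles are $\pi_1$-injective. Lemma 2 now embeds $P_1*P_2$ in $\Lambda$. This free product contains $F_2$, a contradiction.

For the last assertion of the theorem, note that an infinite finitely generated group is virtually indicable if it is elementary amenable or locally indicable. By (Ti), the same holds if it is linear and does not contain $F_2$. ∎

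## 7. The original one-generator problem

Let $G$ be torsion-free, let $w\in G*\langle t\rangle$ have exponent sum $p$, and put $\Gamma=\langle G,t\mid w\rangle$. If $G$ is cyclic, (MM) decides whether $\Gamma$ contains $F_2$. If $p=\pm1$, this is decided by [K1, Theorem 2]. So let $G$ be noncyclic, and hence not virtually cyclic.

For $|p|\ge2$, Theorem C gives $F_2\le\Gamma$ except possibly when $G$ is finitely generated, does not contain $F_2$, and is not virtually indicable. We do not settle that case.

For $p=0$, Theorem B gives $F_2\le\Gamma$ whenever $G$ embeds in $\Gamma$. *Levin's conjecture* asserts that a torsion-free group $G$ embeds in $\langle G,t\mid w\rangle$ whenever $w$ is not conjugate into $G$. It is exactly what is needed to remove the embedding hypothesis.

**Corollary D.** *The following are equivalent.*

1. *Levin's conjecture holds.*
2. *For every noncyclic torsion-free group $G$ and every $w$ of exponent sum zero that is not conjugate into $G$, the group $\langle G,t\mid w\rangle$ contains $F_2$.*

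*Proof.* Theorem B shows that (1) implies (2). Conversely, let $(G,w)$ be a counterexample to Levin's conjecture. By (H), $w$ has exponent sum zero. By the Higman–Neumann–Neumann construction, $G$ embeds in a torsion-free group $G'$ in which all nontrivial elements are conjugate. The group $G'$ is simple and noncyclic, and $w$ is not conjugate into $G'$. The relator kills a nontrivial element of $G'$, and hence all of $G'$. Therefore $\langle G',t\mid w\rangle\cong\mathbb Z$, and (2) fails. ∎
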